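# Wavefront sets for the metaplectic group: the upper bound conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a $p$-adic field, with $p$ arbitrary, and let $\tilde G$ be the metaplectic cover of $\mathrm{Sp}(2n,F)$. We prove the upper bound conjecture of Gao–Liu–Lo–Shahidi for all irreducible genuine representations of $\tilde G$, and show that the bound is attained for bounded parameters. For each Arthur packet of $\tilde G$ we determine the largest nilpotent orbit occurring in its characters. We also show that the coefficients of this orbit are invariant under an explicit group of twists. The proofs rest on exponents attached to nilpotent orbits, which can be read on tori shared by groups of different types.

MSC (2020): **22E50**, 22E35, 11F70.

**Contents.** 1. Introduction. 2. Review of endoscopy. 3. Germs of characters. 4. Exponents: the statements. 5. Wavefront sets. 6. Branching of exponents. 7. Non-vanishing.

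## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$, and let $\pi$ be an irreducible representation of a reductive $F$-group or of a finite cover of one. Near the identity, its character is a linear combination of Fourier transforms of nilpotent orbital integrals. The maximal geometric orbits that occur form the wavefront set $\mathrm{WF}(\pi)$, which governs the degenerate Whittaker models of $\pi$ [MW, Va14, Pa]. One wants to bound this set in terms of Langlands parameters.

For linear groups, such bounds were conjectured by Jiang [Ji], by Ciubotaru–Kim [CK] and by Hazeltine–Liu–Lo–Shahidi [HLLS]. Atobe and Ciubotaru [AC] treat split classical groups for large $p$. They bound the dimensions of the orbits, and obtain the bound for the closure order under a hypothesis on twisted transfer. See also [LS], and the work on classical groups announced in [HLLS].

For covers, the conjecture is due to Gao, Liu, Lo and Shahidi [GLLS, Conjecture 1.2], who prove it for the Kazhdan–Patterson covers of $\mathrm{GL}(n)$. Covers of $\mathrm{GL}(n)$ are studied further in [GWZ], and Iwahori-spherical representations in [GW]. To our knowledge the conjecture was open for the metaplectic group.

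Let $\tilde G$ be the metaplectic cover of $\mathrm{Sp}(2n,F)$. Our main result (Theorem 5.3.1) is the inequality
$$\lambda\le \mathsf d(\hat\phi)\qquad\text{for all }\lambda\in \mathrm{WF}(\hat\pi),$$
where

- $\pi$ is any irreducible genuine representation of $\tilde G$, and $\hat\pi$ is its Aubert dual;
- $\phi$ is the $L$-parameter of $\pi$, and $\hat\phi$ is obtained by moving Deligne's $\mathrm{SL}_2$ to the position of Arthur's;
- $\mathsf d$ is the metaplectic Barbasch–Vogan duality (Definition 2.3.1).

If $\phi$ is bounded, equality holds for some $\pi$ in the $L$-packet.

For an Arthur parameter $\psi$, we show that $\mathsf d(\psi)$ is the largest orbit occurring in the packet (Theorem 5.2.1). Its coefficients are unchanged when the character of the component group is twisted by an explicit group $E_\psi$, so at least $|E_\psi|$ members attain the bound (Theorem 5.2.2). The group $E_\psi$ plays the part that Lusztig's canonical quotient plays for complex groups in [BV].

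The strategy of comparing germs through character identities goes back to Konno [Ko] and Varma [Va17], and is that of [AC, LS]. Those last two papers depend on Waldspurger's transfer of nilpotent orbital integrals for large $p$ [Wa01]. For $\tilde G$ there is a further difficulty. The group has type $\mathbf C$, its endoscopic groups have type $\mathbf B$, and its identity corresponds to elements whose centralizers have a factor of type $\mathbf D$. The orbit $\mathsf d(\psi)$ is often not special, as the Weil representation already shows.

We start from W.-W. Li's treatment of the zero orbit in [Li15]. He restricts normalized germs to a torus common to $\mathrm{Sp}(2n)$ and $\mathrm{SO}(2n+1)$, and isolates the term of the zero orbit by homogeneity. The two terms can be compared because both groups have the exponents $1,3,\dots,2n-1$, hence the same motive.

One homogeneity cannot separate orbits of equal dimension, so we scale the $n$ coordinates of the torus independently. When their sizes are far apart, a normalized germ becomes a polynomial in their absolute values. Theorem 4.2.1 makes two assertions.

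1. *Branching.* All monomials contributed by orbits of Jordan type $\lambda$ have the same multiset of exponents $e(\lambda)$, and this multiset determines $\lambda$.
2. *Non-vanishing.* A non-zero germ gives a non-zero polynomial on some such torus.

For the zero orbit of $\mathbf B_n$ or $\mathbf C_n$, we recover $e(\lambda)=\{1,3,\dots,2n-1\}$. Transfer merely distributes the coordinates between two factors, so it takes unions of multisets. Of the transfer factors we need only that they take finitely many values. This is why $p$ is unrestricted.

The packets come from [Li24] and depend on Arthur's classification [Ar], whose remaining inputs are supplied by [AGIKMS] and the preprint [HD]. Theorem 4.2.1 is independent of these works. We do not compute the wavefront set of every member of a packet, and we do not treat higher covers.

### Organization

In §2 we recall the character identities, and in §3 we relate germs at different points. Exponents are defined in §4, where Theorem 4.2.1 is stated. Assuming it, we prove the main results in §5. Its two assertions are proved in §6 and §7.

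### Conventions

**Spaces.** A *space* is a finite-dimensional $F$-vector space $V$ with a non-degenerate form satisfying $(u|v)=\epsilon(v|u)$, where $\epsilon=\pm1$. Put $N=\dim V$ and $n=\lfloor N/2\rfloor$. We write $G(V)$ for the full isometry group, $\mathfrak g(V)$ for its Lie algebra, and $x^*$ for adjoints.

**Analysis.** Fix a non-trivial additive character $\mathbf e$ of $F$. Fourier transforms are taken with respect to $\mathbf e(\langle X,Y\rangle)$, where $\langle X,Y\rangle=\operatorname{tr}XY$. We write $\mathcal S(Y)=C_c^\infty(Y)$. For a character $\Theta$, possibly stable or twisted, put $\Theta^\natural=|D|^{1/2}\Theta$, where $D$ is the relevant Weyl discriminant.

**Partitions.** Put $S_k(\lambda)=\lambda_1+\dots+\lambda_k$. Then $\lambda\le\mu$ means $S_k(\lambda)\le S_k(\mu)$ for all $k$. We write $\lambda\cup\mu$ for the union of rows and $\lambda+\mu$ for the row-wise sum. The Jordan types in $\mathfrak g(V)$ are the *symplectic* partitions if $\epsilon=-1$, in which odd rows come in equal pairs, and the *orthogonal* partitions if $\epsilon=1$, in which even rows do. See [CM] for nilpotent orbits.

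## 2. Review of endoscopy

### 2.1 The metaplectic group

Let $W$ be a symplectic space of dimension $2n$, and let $\tilde G$ be the eightfold metaplectic cover of $\mathrm{Sp}(W)$ attached to $\mathbf e$. Its genuine representations are those of the twofold cover.

The elliptic endoscopic groups are $H=\mathrm{SO}(2n'+1)\times\mathrm{SO}(2n''+1)$, split, with $n'+n''=n$. Let $\gamma=(\gamma',\gamma'')\in H$, and discard one eigenvalue $1$ from each component. Then $\gamma$ corresponds to $\delta\in\mathrm{Sp}(W)$ if the eigenvalues of $\delta$ are those of $\gamma'$ together with the negatives of those of $\gamma''$.

The transfer $T$ of a stable virtual character $\Theta$ of $H$ is a genuine virtual character. At regular elements it satisfies
$$T^\natural(\tilde\delta)=\sum_{\gamma\leftrightarrow\delta}\Delta(\gamma,\tilde\delta)\,\Theta^\natural(\gamma),\qquad \Delta(\gamma,\tilde\delta)^8=1,\tag{2.1}$$
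where the sum is over stable classes [Li11, Li19].

### 2.2 The twisted general linear group

Let $\psi:W_F\times\mathrm{SL}_2\times\mathrm{SL}_2\to\mathrm{Sp}(2m,\mathbb C)$ be an Arthur parameter, bounded on $W_F$. Let $\nu(\psi)$ be the transpose of the Jordan type of its restriction to the last $\mathrm{SL}_2$. We have $\nu(\psi'\oplus\psi'')=\nu(\psi')+\nu(\psi'')$, and $S_k(\nu(\psi))$ is even for even $k$.

The parameter gives a self-dual irreducible representation $\pi_\psi$ of $\mathrm{GL}(2m,F)$. Its wavefront set is $\{\nu(\psi)\}$, and this orbit has coefficient $1$ ([MW, II.2], and [Va14] for $p=2$).

Extend $\pi_\psi$ to the twisted space of non-degenerate bilinear forms $b$ on $F^{2m}$, and let $\tilde\Theta_\psi$ be the twisted character. Define $\sigma_b$ by $b(v,u)=b(\sigma_bu,v)$. Arthur's stable character $S\Theta_\psi$ of $\mathrm{SO}(2m+1)$ is characterized by
$$S\Theta_\psi^\natural(\gamma)=\tilde\Theta_\psi^\natural(b),\tag{2.2}$$
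up to a non-zero normalizing constant. Here $b$ is strongly regular, and the eigenvalues of $\gamma$ are $1$ and those of $-\sigma_b$. See [Ar, Theorem 2.2.1], and [Wa10b] for the correspondence and its transfer factor.

If $b$ is $\epsilon$-symmetric and $Z\in\mathfrak g(b)$ is small, then $\sigma_{\exp(Z)b}$ has the eigenvalues of $\epsilon\exp(2Z)$.

### 2.3 Packets

Take $m=n$. Let $A_\psi$ be the component group of the centralizer of $\psi$, and let $x_\psi\in A_\psi$ be the class of $\psi(1,1,-1)$. Each $x\in A_\psi$ is represented by an element $s$ with $s^2=1$. Its eigenspaces for $+1$ and $-1$ give $\psi=\psi'\oplus\psi''$.

Let $T_{\psi,x}$ be the transfer of $S\Theta_{\psi'}\otimes S\Theta_{\psi''}$, multiplied by the root number of $\psi''$. By the main local theorem of [Li24], it depends only on $x$, and for every character $\chi$ of $A_\psi$,
$$\pi_{\psi,\chi}=|A_\psi|^{-1}\sum_{x\in A_\psi}\chi(x_\psi x)\,T_{\psi,x}\tag{2.3}$$
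is the character of a finite direct sum of irreducible genuine representations. These constituents form the multiset $\Pi_\psi$. When $\psi$ is trivial on the last $\mathrm{SL}_2$, this is the tempered $L$-packet of Gan–Savin [GS, Lu].

**Definition 2.3.1.** Add a box to the first row of $\nu(\psi)$ and remove one from its last row. Then $\mathsf d(\psi)$ is the largest symplectic partition below the result.

This is the metaplectic Barbasch–Vogan duality; see Remark 4.1.3. It depends only on the last $\mathrm{SL}_2$, so it also makes sense for unbounded parameters.

## 3. Germs of characters

### 3.1 Nilpotent distributions

Let $\mathcal J(V)$ be the space of $G(V)$-invariant distributions on $\mathfrak g(V)$ with nilpotent support. It has as a basis the Liouville measures $\mu_{\mathcal O}$ of the nilpotent orbits, which are Radon measures. Let $\mathcal J_\lambda(V)$ be the span of those of type $\lambda$. An orbit *occurs* in $\xi$ if its coefficient is non-zero, and a type occurs if some orbit of that type does. Put $\Phi_\xi=|D|^{1/2}\hat\xi$.

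We use the following standard facts ([HC]; see also [Wa10a, §4]).

**(H1)** The $\hat\mu_{\mathcal O}$ are locally integrable functions, locally constant on the regular set, and linearly independent near $0$. They satisfy $\hat\mu_{\mathcal O}(t^2Z)=|t|^{-\dim\mathcal O}\hat\mu_{\mathcal O}(Z)$.

**(H2)** For $s$ semisimple there is a nilpotent distribution $r_s\xi$ on $\mathfrak g_s$ such that $\hat\xi(s+Y)=\widehat{r_s\xi}(Y)$ for small regular $Y\in\mathfrak g_s$. If the non-zero eigenvalues of $s$ are simple, we regard $r_s\xi$ as an element of $\mathcal J(\ker s)$.

**(H3)** Suppose $\xi$ is parabolically induced from $\xi_M$. Up to a positive constant, $\Phi_\xi(Z)$ is then the sum of the $\Phi_{\xi_M}(Z')$ over the $M$-classes of conjugates $Z'\in\mathfrak m$ of $Z$. A nilpotent orbital integral induces a positive combination of orbital integrals in the Lusztig–Spaltenstein induced class.

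### 3.2 Supports

Let $\Gamma$ be a general linear group or $\tilde G$, with Lie algebra $\mathfrak g$. Let $\theta$ be an automorphism of finite order, $\pi$ a representation of finite length, and $A$ an operator with $A\pi(x)=\pi(\theta x)A$. We need three cases:

- $\theta=1$, and $A$ is the projection onto a direct summand;
- $\Gamma=\tilde G$ and $A=\pi(\tilde g)$, with $g^2=1$ in $\mathrm{Sp}(W)$;
- $\pi=\pi_\psi$, and $A$ is the operator attached to a form $b$ which is the orthogonal sum of a symmetric and an alternating form.

In each case $\Theta_A(x)=\operatorname{tr}(\pi(x)A)$ is a locally integrable function, invariant under $\theta$-conjugation. There is a $\Gamma^\theta$-invariant nilpotent distribution $\xi_A$ on $\mathfrak g^\theta$ such that $\Theta_A(\exp Z)=\hat\xi_A(Z)$ for small regular $Z\in\mathfrak g^\theta$ [HC, Cl, Li12]. The corresponding normalized character is a non-zero constant times $\Phi_{\xi_A}(Z)$.

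For $A=1$ we write $\xi_\pi$, and we extend this notation linearly to virtual characters. Thus $\mathrm{WF}(\pi)$ is the set of maximal types occurring in $\xi_\pi$.

The next lemma is a form of the arguments of [MW, Ko, Va17]. We prove it in order to cover all three cases for all $p$.

**Lemma 3.2.1.**

(i) The support of $\xi_A$ is contained in that of $\xi_\pi$.

(ii) Suppose $A$ is invertible. Let $X\in\mathfrak g^\theta$ lie in an orbit which is open in the support of $\xi_\pi$ and has coefficient $1$. Then the $\Gamma^\theta$-orbit of $X$ occurs in $\xi_A$.

*Proof.* Fix $X\in\mathfrak g^\theta$. For $f\in\mathcal S(\mathfrak g)$ and small $t\in F^\times$, put
$$\pi_t(f)=\int f(Y)\,\mathbf e(-t^{-1}\langle X,Y\rangle)\,\pi(\exp tY)\,dY .$$
By the Campbell–Hausdorff formula, $\pi_t(f_1)\pi_t(f_2)=\pi_t(f_1\star f_2)$ for small $t$. Here $\star$ is convolution twisted by $\mathbf e(\frac12\langle X,[Y_1,Y_2]\rangle)$. For a small lattice $L$, the function $\varepsilon_L=\mathbf 1_L/\mathrm{vol}(L)$ is idempotent. Given $f$, we have $\varepsilon_L\star f=f$ once $L$ is small enough.

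Write $Y=Y^++Y^-$ according to $\mathfrak g=\mathfrak g^\theta\oplus(1-\theta)\mathfrak g$. By the inverse function theorem, $\exp tY$ is $\theta$-conjugate to $\exp tZ$, where $Z=Y^++tQ(Y)+O(t^2)\in\mathfrak g^\theta$ is analytic and $Q$ is quadratic. Put
$$f^\flat(Y^+)=\int f(Y)\,\mathbf e(\langle X,Q(Y)\rangle)\,dY^- .$$
Every element of $\mathcal S(\mathfrak g^\theta)$ has this form. Write $\xi_A=\sum c_{\mathcal O}\mu_{\mathcal O}$. Replacing the variable $Y^+$ by $Z$ gives, for small $t$,
$$\operatorname{tr}(\pi_t(f)A)=\sum_{\mathcal O}c_{\mathcal O}\,|t|^{-\dim\mathcal O}\int\widehat{f^\flat}\big(t^{-1}(X'-X)\big)\,d\mu_{\mathcal O}(X').$$
For small $t$, this trace is therefore

(a) zero, if $X\notin\operatorname{Supp}\xi_A$;

(b) equal to $c_{\mathcal O}\int_{T_X\mathcal O}\widehat{f^\flat}$, if $X\in\mathcal O$ and $\mathcal O$ is open in $\operatorname{Supp}\xi_A$.

Suppose $X\notin\operatorname{Supp}\xi_\pi$. By (a) with $A=1$, the projectors $\pi_t(\varepsilon_L)$ have trace zero. Hence $\pi_t(f)=0$ for each $f$ and small $t$. By (b), $X$ lies in no open orbit of $\operatorname{Supp}\xi_A$. These orbits are dense in the support, which proves (i).

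Now let $X$ be as in (ii). By (b) with $A=1$, we have $\operatorname{tr}\pi_t(f)=\operatorname{tr}\rho(f)$ for small $t$. Here $\rho$ is the irreducible Schrödinger representation attached to the symplectic space $\mathfrak g/\mathfrak g_X$.

Choose a small $\theta$-stable $L$ with $\rho(\varepsilon_L)\ne0$. The elements of $\varepsilon_L\star\mathcal S(\mathfrak g)\star\varepsilon_L$ supported in a large lattice form a finite-dimensional algebra $\mathcal A$ that acts irreducibly on the image of $\rho(\varepsilon_L)$. For small $t$, the image $E_t$ of $\pi_t(\varepsilon_L)$ is an $\mathcal A$-module with the same character. Thus $\pi_t(\mathcal A)=\mathrm{End}(E_t)$.

The operator $A$ restricts to an automorphism of $E_t$. So $\operatorname{tr}(\pi_t(f)A)\neq0$ for some $f$ in a fixed basis of $\mathcal A$, and (a) gives $X\in\operatorname{Supp}\xi_A$. Finally, the $\Gamma^\theta$-orbit of $X$ is open in $\Gamma X\cap\mathfrak g^\theta$, because $[\mathfrak g,X]\cap\mathfrak g^\theta=[\mathfrak g^\theta,X]$. By (i) it is open in $\operatorname{Supp}\xi_A$, so it occurs. ∎

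## 4. Exponents: the statements

### 4.1 Partitions

Let $\lambda$ be a Jordan type for $\mathfrak g(V)$, and write $S_k=S_k(\lambda)$.

**Definition 4.1.1.** For $k\ge0$ put
$$m_k(\lambda)=\begin{cases}\lceil S_k/2\rceil-(N-2n)&\text{if }\epsilon=1\text{ and }k\text{ is odd},\\ \lfloor S_k/2\rfloor&\text{otherwise.}\end{cases}$$
This sequence is non-decreasing and goes from $0$ to $n$. The multiset of *exponents* $e(\lambda)$ consists of $n$ non-negative integers, exactly $m_k(\lambda)$ of which are less than $k$. Let $|e(\lambda)|$ be their sum.

We also need a multiset $h(\lambda)$ of $N$ integers. The box in row $i$ and column $j$ contributes $i-1$ if $j$ is odd, and $i-1+\epsilon$ if $j$ is even.

**Lemma 4.1.2.** Let $\mathcal O$ have type $\lambda$.

(i) If $\mu$ is another Jordan type for $\mathfrak g(V)$ and $m_k(\lambda)\le m_k(\mu)$ for all $k$, then $\lambda\le\mu$. In particular $e(\lambda)$ determines $\lambda$.

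(ii) The multiset $h(\lambda)$ is the union of the pairs $\{e,e+\epsilon\}$ for $e\in e(\lambda)$, with one extra $0$ if $N$ is odd.

(iii) The sum of $h(\lambda)$ is $\frac{N(N-1)}2-\dim\mathcal O$, and $2|e(\lambda)|=\dim\mathfrak g(V)-n-\dim\mathcal O$.

(iv) For $\lambda$ symplectic, $\lambda\le\mathsf d(\psi)$ if and only if $m_k(\lambda)\le\lceil S_k(\nu(\psi))/2\rceil$ for all $k$.

*Proof.* Group the rows that must come in equal pairs, and call $k$ *interior* if rows $k$ and $k+1$ form such a pair. In that case $S_k$ is the mean of $S_{k-1}$ and $S_{k+1}$, and $k\pm1$ are not interior. For $k$ at most the number of rows, $k$ is interior exactly when $S_k$ is odd ($\epsilon=-1$), or when $S_k\not\equiv k \pmod 2$ ($\epsilon=1$).

If such a $k$ is not interior, then $S_k$ is the smallest integer that yields the value $m_k(\lambda)$. Hence $S_k(\lambda)\le S_k(\mu)$ in (i). Concavity of $k\mapsto S_k(\mu)$ handles the interior $k$. The same argument proves (iv), since $\lambda\le\mathsf d(\psi)$ means $S_k(\lambda)\le S_k(\nu(\psi))+1$ for all $k$.

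For (ii), count the members that are at most $k-2$ (if $\epsilon=-1$) or at most $k-1$ (if $\epsilon=1$). In $h(\lambda)$ their number is $(S_{k-1}+S_k)/2$, rounded down and up respectively. In the union of pairs it is $m_{k-1}+m_k+N-2n$. These numbers agree because $k-1$ and $k$ are not both interior.

For (iii), use (ii) and the formula $\frac12\sum_j(\lambda^t_j)^2-\frac\epsilon2\#\{i:\lambda_i\text{ odd}\}$ for the dimension of the centralizer. ∎

**Remark 4.1.3.** In [BMSZ] one first replaces $\nu(\psi)$ by its orthogonal collapse. This lowers certain even sums $S_k$ by one and leaves $\lceil S_k/2\rceil$ unchanged. By the argument for (iv), it gives the same $\mathsf d(\psi)$.

### 4.2 The polynomial of a germ

A *frame* $\mathbf X$ of $V$ is an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_n$, with $\dim V_i=2$ for $i\geq1$, together with invertible elements $X_i\in\mathfrak g(V_i)$ for $i\ge1$. For $t\in(F^\times)^n$ put
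$$Z(t)=t_1^2X_1+\dots+t_n^2X_n .$$

**Theorem 4.2.1.** For each $\xi\in\mathcal J(V)$ and each frame $\mathbf X$, there is a unique polynomial $P_{\xi,\mathbf X}$ such that
$$\Phi_\xi(Z(t))=P_{\xi,\mathbf X}(|t_1|^2,\dots,|t_n|^2)$$
whenever all the ratios $|t_i/t_{i+1}|$ are small enough. Moreover:

(i) if $\xi\in\mathcal J_\lambda(V)$, every monomial of $P_{\xi,\mathbf X}$ has $e(\lambda)$ as its multiset of exponents;

(ii) if $\xi\ne0$, then $P_{\xi,\mathbf X}\neq0$ for some frame.

The proof is given in §§6–7.

**Corollary 4.2.2.** A type $\lambda$ occurs in $\xi$ if and only if some $P_{\xi,\mathbf X}$ has a monomial with exponents $e(\lambda)$. The same holds on a product of two such Lie algebras, for pairs of types and pairs of frames.

*Proof.* Combine the theorem with Lemma 4.1.2(i). For products, note that a tensor product of injective linear maps is injective. ∎

## 5. Wavefront sets

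In this section we assume Theorem 4.2.1. We shall use the following observation.

$(*)$ Suppose polynomials satisfy $P=\sum_Ic_I(t)P_I$ at the points $(|t_i|^2)_i$, for all small $t$ with small ratios. If the functions $c_I$ take finitely many values, then $P=\sum_I c_IP_I$ identically, for some choice of these values.

Indeed, these points form a Zariski dense set. When such a set is covered by finitely many subsets, one of them is still dense.

### 5.1 Transferred characters

**Proposition 5.1.1.** Let $x\in A_\psi$ give the decomposition $\psi=\psi'\oplus\psi''$, and let $T=T_{\psi,x}$. If $\lambda$ occurs in $\xi_T$, then for all $k$
$$m_k(\lambda)\le\left\lfloor \frac{S_k(\nu(\psi'))}2\right\rfloor+\left\lceil \frac{S_k(\nu(\psi''))}2\right\rceil .\tag{5.1}$$
In particular $\lambda\le\mathsf d(\psi)$.

*Proof.* Take a frame $W=\bigoplus W_i$, with elements $X_i$, whose polynomial has a monomial with exponents $e(\lambda)$. Apply (2.1) to $\exp Z(t)$. The corresponding stable classes $\gamma$ are indexed by the subsets $I\subset\{1,\dots,n\}$ of cardinality $n'$.

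Fix $I$. Let $b'$ be the symplectic form on $\bigoplus_{i\in I}W_i$. On $\bigoplus_{i\notin I}W_i$ take the symmetric form $b''=\bigoplus(X_i\,\cdot\,|\,\cdot)$, for which each $X_i$ is again skew-adjoint. Let $Z'(t)$ and $Z''(t)$ be the two parts of $Z(t)$. In (2.2), the element $\gamma'$ corresponds to $\exp(Z'(t)/2)\,b'$. Because of the sign in the metaplectic correspondence, $\gamma''$ corresponds to $\exp(Z''(t)/2)\,b''$.

Let $\xi'_I$ and $\xi''_I$ be the germs of $\tilde\Theta_{\psi'}$ at $b'$ and of $\tilde\Theta_{\psi''}$ at $b''$. We obtain
$$\Phi_{\xi_T}(Z(t))=\sum_Ic_I(t)\,\Phi_{\xi'_I}(Z'(t)/2)\,\Phi_{\xi''_I}(Z''(t)/2),$$
where the $c_I$ take finitely many values. By $(*)$ and Theorem 4.2.1(i),
$$e(\lambda)=e(\mu')\sqcup e(\mu''),$$
for a symplectic type $\mu'$ occurring in some $\xi'_I$ and an orthogonal type $\mu''$ occurring in $\xi''_I$. Thus $m_k(\lambda)=m_k(\mu')+m_k(\mu'')$.

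Lemma 3.2.1(i) gives $\mu'\le\nu(\psi')$ and $\mu''\le\nu(\psi'')$, whence (5.1). The right side of (5.1) is at most $\lceil S_k(\nu(\psi))/2\rceil$, so Lemma 4.1.2(iv) applies. ∎

### 5.2 Arthur packets

**Theorem 5.2.1.** Let $\psi$ be an Arthur parameter of $\tilde G$. For every $\pi\in\Pi_\psi$ and $\lambda\in\mathrm{WF}(\pi)$ we have $\lambda\le\mathsf d(\psi)$. Some $\pi\in\Pi_\psi$ satisfies $\mathrm{WF}(\pi)=\{\mathsf d(\psi)\}$.

*Proof.* By (2.3) and Proposition 5.1.1, the bound holds for each $\pi_{\psi,\chi}$. By Lemma 3.2.1(i) it holds for each direct summand.

To attain the bound, write $\nu=\nu(\psi)=\alpha\cup\beta$, where $\alpha$ consists of the odd rows and $\beta$ of the even rows. Choose an orthogonal space $V_\alpha$ carrying a nilpotent element of type $\alpha$, and a symplectic space $V_\beta$ carrying one of type $\beta$. Both have even dimension. Let $b$ be the sum of their forms.

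By §2.2 and Lemma 3.2.1(ii), the pair of types $(\alpha,\beta)$ occurs in the germ $\xi_b$ of $\tilde\Theta_\psi$ at $b$. By Corollary 4.2.2, there are frames of $V_\alpha$ and $V_\beta$ for which $\xi_b$ has a monomial with exponents $(e(\alpha),e(\beta))$.

Let $W_-$ be the vector space $V_\alpha$ with the symplectic form $\bigoplus(X_i\,\cdot\,|\,\cdot)$ defined by its frame. Identify $W$ with $W_-\oplus V_\beta$, and put $g=(-1,1)$. Consider $T=T_{\psi,1}$, which is a transfer from $\mathrm{SO}(2n+1)$. Only one stable class corresponds to $g\exp(2Z(t))$, and in (2.2) this class corresponds to $\exp(Z(t))\,b$.

By $(*)$, the polynomial of the germ of $T$ at $\tilde g$ is a non-zero multiple of the polynomial of $\xi_b$. Hence this germ involves symplectic types $(\mu_-,\mu_+)$ with
$$e(\mu_-)=e(\alpha),\qquad e(\mu_+)=e(\beta).$$
Since $T$ is a combination of characters from $\Pi_\psi$, the same is true for some $\pi\in\Pi_\psi$. By Lemma 3.2.1(i), the support of $\xi_\pi$ contains an element of type $\lambda=\mu_-\cup\mu_+$.

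Suppose the first $k$ rows of $\nu$ consist of $i$ rows of $\alpha$ and $j$ rows of $\beta$. Then
$$m_k(\lambda)\ge m_i(\mu_-)+m_j(\mu_+)=\lceil S_i(\alpha)/2\rceil+S_j(\beta)/2=\lceil S_k(\nu)/2\rceil .$$
We already know that $\lambda\le\mathsf d(\psi)$. Lemma 4.1.2(i) and (iv) now give $\lambda=\mathsf d(\psi)$, together with
$$m_k(\mathsf d(\psi))=\lceil S_k(\nu)/2\rceil\quad\text{for all }k.\qquad ∎\tag{5.2}$$

For $a\ge1$, let $M_a$ be the multiplicity space in $\psi$ of the $a$-dimensional irreducible representation of the last $\mathrm{SL}_2$. It is orthogonal for $a$ even and symplectic for $a$ odd. Therefore
$$\eta_j(s)=\prod_{a\ge j}\det(s|M_a)$$
defines a character of $A_\psi$. Let $E_\psi$ be the group generated by the $\eta_j$ such that $j$ is even and $\nu(\psi)_j$ is odd.

**Theorem 5.2.2.** Let $\mathcal O$ be a rational orbit of type $\mathsf d(\psi)$, and let $\eta\in E_\psi$. For every $\chi$, the orbit $\mathcal O$ has the same coefficient in $\pi_{\psi,\chi}$ and in $\pi_{\psi,\chi\eta}$. At least $|E_\psi|$ members of $\Pi_\psi$ have wavefront set $\{\mathsf d(\psi)\}$.

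*Proof.* Let $j$ be even with $\nu(\psi)_j$ odd, and put $k=j-1$. Then $S_k(\nu(\psi))$ is odd and $\eta_j(x_\psi)=-1$. For $x\in A_\psi$ we have
$$\eta_j(x)=(-1)^{\nu(\psi'')_j}=(-1)^{S_k(\nu(\psi''))}.$$
If $\eta_j(x)=1$, the right side of (5.1) is therefore strictly smaller than (5.2). So $\mathcal O$ can occur in $T_{\psi,x}$ only when $\eta_j(x_\psi x)=1$. The first assertion now follows from (2.3).

By Theorem 5.2.1 and Lemma 3.2.1(i), some $\pi_{\psi,\chi}$ involves an orbit of type $\mathsf d(\psi)$. Then every $\pi_{\psi,\chi\eta}$ does. ∎

**Example 5.2.3.** Let $\psi$ be the irreducible representation of dimension $2n$ of the last $\mathrm{SL}_2$. Then $\mathsf d(\psi)=(2,1^{2n-2})$ and $|E_\psi|=2$. The two members are the even and odd Weil representations.

### 5.3 All genuine representations

**Theorem 5.3.1.** Let $\pi$ be an irreducible genuine representation of $\tilde G$ with $L$-parameter $\phi$. Then $\lambda\le\mathsf d(\hat\phi)$ for all $\lambda\in\mathrm{WF}(\hat\pi)$. If $\phi$ is bounded, then $\mathrm{WF}(\hat\pi)=\{\mathsf d(\hat\phi)\}$ for some $\pi\in\Pi_\phi$.

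*Proof.* Suppose first that $\phi$ is bounded. Up to signs, the Aubert involution commutes with metaplectic transfer [Ch], and it takes $S\Theta_{\phi'}$ to $S\Theta_{\hat\phi'}$ on odd orthogonal groups [Ar, §7.1; AGIKMS]. Hence the characters of the $\hat\pi$, for $\pi\in\Pi_\phi$, span the same space as the $T_{\hat\phi,x}$. These $\hat\pi$ are thus exactly the representations in $\Pi_{\hat\phi}$, and Theorem 5.2.1 applies.

In general, $\pi$ is the Langlands quotient of $\tau_1\times\dots\times\tau_r\rtimes\sigma$. Here the $\tau_i$ are essentially tempered with parameters $\phi_i$, and $\sigma$ is tempered with parameter $\phi_0$. By [GS] we have $\phi=\phi_0\oplus\bigoplus_i(\phi_i\oplus\phi_i^\vee)$.

The dual $\hat\pi$ is a subquotient of $\hat\tau_1\times\dots\times\hat\tau_r\rtimes\hat\sigma$, whose germ is induced from the germs of the factors. The wavefront set of $\hat\tau_i$ is $\{\nu(\hat\phi_i)\}$ [MW, II.2]. Every type $\lambda$ in the induced germ therefore satisfies
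$$\lambda\le\mathsf d(\hat\phi_0)+2\sum_{i\geq 1}\nu(\hat\phi_i),$$
where each row of the last sum is doubled. Consequently
$$m_k(\lambda)\le\lceil S_k(\nu(\hat\phi_0))/2\rceil+\sum_{i\ge1}S_k(\nu(\hat\phi_i))=\lceil S_k(\nu(\hat\phi))/2\rceil .$$
Apply Lemma 4.1.2(iv), and then Lemma 3.2.1(i) to the semisimplification of the induced representation. ∎

## 6. Branching of exponents

### 6.1 The Bernstein centre of $\mathrm{GL}(V)$

The adjoint action of $G(V)$ on $\mathfrak g=\mathfrak g(V)$ extends to the action $g\cdot X=gXg^*$ of $\mathrm{GL}(V)$. So the Bernstein centre $\mathfrak Z$ of $\mathrm{GL}(V)$ acts on $\mathcal S(\mathfrak g)$.

We use three properties of $\mathfrak Z$ from [Be]. It separates cuspidal supports. On the vectors fixed by a compact open subgroup, it acts by convolution with compactly supported functions. On normalized induced representations and Jacquet modules, it acts through its natural map to the centre of the Levi subgroup.

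Let $\Sigma$ be a multiset of $N$ real numbers, and let $z(\Sigma)$ be the scalar by which $z\in\mathfrak Z$ acts on the principal series induced from the characters $|\cdot|^\sigma$, $\sigma\in\Sigma$. A linear form $\ell$ has *weight* $\Sigma$ if $\ell(zf)=z(\Sigma)\ell(f)$ for all $z$ and $f$.

**Proposition 6.1.1.** If $\mathcal O$ has type $\lambda$, then $\mu_{\mathcal O}$ has weight $\Sigma(\lambda)=\frac{N-1}2-h(\lambda)$, and $\hat\mu_{\mathcal O}$ has weight $h(\lambda)+\frac{N+1}2-\epsilon$.

*Proof.* The second assertion follows from the first, since $\widehat{gf}=|\det g|^{N-\epsilon}(g^*)^{-1}\hat f$. We prove the first by induction on $N$, removing the first column as in [KP]. The zero orbit gives the trivial representation, so assume that the elements of $\mathcal O$ have rank $r>0$.

Let $\mathfrak g_r$ be the locus of rank $r$. The desired identity is an equality between Radon measures carried by the $\mathrm{GL}(V)$-stable set $\mathfrak g_r$. It suffices to check it on $\mathcal S(\mathfrak g_r)$.

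Giving $X\in\mathfrak g_r$ amounts to giving $U=\operatorname{im}X$ and the non-degenerate $(-\epsilon)$-symmetric form $\beta(Xv,Xw)=(Xv|w)$ on $U$. Let $\mathcal B$ be the space of such forms on a fixed $U$. Then $\mathcal S(\mathfrak g_r)$ is the unnormalized induction of $\mathcal S(\mathcal B)\boxtimes\mathbf 1$ from $\mathrm{GL}(U)\times\mathrm{GL}(V/U)$. The second factor contributes
$$\tfrac{N-1}2-\{0,1,\dots,N-r-1\}\tag{6.1}$$
to the cuspidal support.

Let $\omega_U$ be the restriction to $U$ of the form of $V$. For $X\in\mathcal O$ we have $\omega_U=\beta(\cdot,X\cdot)$. The restriction $X|_U\in\mathfrak g(U,\beta)$ has type $\lambda^\circ$, obtained by deleting the first column of $\lambda$. By Witt's theorem, $\mathcal O$ consists of the $X$ for which the pair $(\beta,\omega_U)$ lies in one isomorphism class $\mathcal P$.

Disintegrate $\mu_{\mathcal O}$ along $X\mapsto U$. The fibre over $U$ is an orbit of $\mathrm{Aut}(U,\omega_U)$ in $\mathcal B$, and the fibre measure $\nu_U$ is relatively invariant under this group.

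Now view $\mathcal P$ as a $\mathrm{GL}(U)$-orbit of pairs of forms $(\beta,\omega)$. Integrating the nilpotent orbital integrals of $\mathfrak g(U,\beta)$ over $\beta$ gives an invariant measure on $\mathcal P$. By induction it has weight $-\Sigma(\lambda^\circ)$ in the variable $\omega$; the sign appears because $g$ acts on forms through $(g^*)^{-1}$. By invariance it has weight $\Sigma(\lambda^\circ)$ in the variable $\beta$.

The fibre measure $\nu'_U$ over $\omega=\omega_U$ then has weight $\Sigma(\lambda^\circ)$ too, since fibre integrals of test functions are locally constant along the orbit of $\omega_U$.

Both $\nu_U$ and $\nu'_U$ are positive relatively invariant measures on the same orbit. Every positive character of $\mathrm{Aut}(U,\omega_U)$ is a power of $|\det|$, so their ratio is a constant times a real power of $|\det\beta|$. It follows that the weight of $\mu_{\mathcal O}$ exists and is the union of (6.1) with a translate of $\Sigma(\lambda^\circ)$.

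The multiset $\Sigma(\lambda)$ has the same shape, because
$$h(\lambda)=\{0,\dots,N-r-1\}\sqcup\big(h(\lambda^\circ)+\epsilon\big).$$
The translate is fixed by the sum of the weight. By the action of scalars that sum is $\dim\mathcal O$, and by Lemma 4.1.2(iii) so is the sum of $\Sigma(\lambda)$. ∎

### 6.2 Removing a plane

**Proposition 6.2.1.** Let $V=V'\oplus V''$ be an orthogonal decomposition with $\dim V''=2$, and let $s\in\mathfrak g(V'')$ be invertible. If $\mathcal O$ has type $\lambda$ and $\lambda'$ occurs in $r_s\mu_{\mathcal O}$, then $e(\lambda')\subset e(\lambda)$.

*Proof.* We may assume $V'\neq0$. Let $P=MU$ be the stabilizer of $V'$ in $\mathrm{GL}(V)$, with $M=\mathrm{GL}(V')\times\mathrm{GL}(V'')$, and let $\bar P$ be the opposite parabolic subgroup. Put $a_\tau=\mathrm{diag}(1,\tau^{-1})\in M$. We study $\hat\mu_{\mathcal O}(a_\tau f)$ as $\tau\to0$.

*Step 1.* If $f$ vanishes in the Jacquet module $\mathcal S(\mathfrak g)_U$, then $\hat\mu_{\mathcal O}(a_\tau f)=0$ for small $\tau$. This is the usual argument for symmetric spaces; compare [KT].

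Indeed, for $u\in U$ we have $a_\tau ua_\tau^{-1}\to1$. The set $G(V)\bar P$ is open, so $a_\tau ua_\tau^{-1}=k\bar p$ with $k\in G(V)$ and $\bar p\to1$. Then $a_\tau^{-1}\bar pa_\tau\to1$ as well. Hence $\hat\mu_{\mathcal O}(a_\tau uf_1)=\hat\mu_{\mathcal O}(a_\tau f_1)$ for each $f_1$ and small $\tau$.

*Step 2.* Write $Z=\begin{pmatrix}A&B\\-B^*&C\end{pmatrix}$, and let $\Omega$ be the $P$-stable open set where $C$ is invertible. The map
$$\rho(Z)=(A+BC^{-1}B^*,\;C)$$
makes $\Omega$ a $U$-torsor over $\Omega_M=\mathfrak g(V')\times\{C\text{ invertible}\}$. Push-forward by $\rho$ identifies $\mathcal S(\Omega)_U$, a submodule of $\mathcal S(\mathfrak g)_U$, with a twist of $\mathcal S(\Omega_M)$. On $\mathrm{GL}(V')$ the twist is $|\det|^2$, and it becomes $|\det|$ after normalizing the Jacquet module.

By the inverse function theorem,
$$\tau^2\,a_\tau\cdot Z=\begin{pmatrix}\tau^2A&\tau B\\-\tau B^*&C\end{pmatrix}$$
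is $G(V)$-conjugate to a block diagonal element $(\tau^2Y_\tau,C_\tau)$. The pair $(Y_\tau,C_\tau)$ is analytic in $(Z,\tau)$ and equals $\rho(Z)$ at $\tau=0$. Since $\rho$ is a submersion, the push-forward of $f\in\mathcal S(\Omega)$ by this map is $\rho_*f$ for all small $\tau$.

Write $r_C\mu_{\mathcal O}=\sum c_{\mathcal O'}(C)\mu_{\mathcal O'}$. By (H1) and (H2), for small $\tau$,
$$\hat\mu_{\mathcal O}(a_\tau f)=|\det a_\tau|^{N-\epsilon}\sum_{\mathcal O'}|\tau|^{\dim\mathcal O-\dim\mathcal O'}\,(\hat\mu_{\mathcal O'}\otimes c_{\mathcal O'})(\rho_*f).\tag{6.2}$$

*Step 3.* The centre $\mathfrak Z$ acts on the Jacquet module through the centre of $M$, so it preserves $\mathcal S(\Omega)_U$. By Step 1, the coefficient of each power of $|\tau|$ in (6.2) is a linear form on this submodule with the same weight as $\hat\mu_{\mathcal O}$.

Each function $c_{\mathcal O'}$ is homogeneous under the scalars of $\mathrm{GL}(V'')$. It is also invariant under $\mathrm{SL}(V'')$: this group equals $G(V'')$ if $\epsilon=-1$, and acts trivially on $\mathfrak g(V'')$ if $\epsilon=1$. So $c_{\mathcal O'}$ is a finite sum of functions $c_{\mathcal O',\chi}$ transforming by characters $\chi\circ\det$.

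The non-zero forms $\hat\mu_{\mathcal O'}\otimes c_{\mathcal O',\chi}$ are linearly independent eigenvectors for the centre of $M$. Each must therefore have the weight of $\hat\mu_{\mathcal O}$ under $\mathfrak Z$. The cuspidal support of $\chi\circ\det$ is a segment of length two. By Proposition 6.1.1, with the twist by $|\det|$ compensating for the change from $N-2$ to $N$, we obtain
$$h(\lambda)=h(\lambda')\sqcup\{y,y+1\}$$
for some $y$.

Put $E_\lambda(u)=\sum_{e\in e(\lambda)}u^e$. By Lemma 4.1.2(ii), $(1+u^\epsilon)(E_\lambda-E_{\lambda'})=u^y(1+u)$. Hence $E_\lambda-E_{\lambda'}$ is a monomial. ∎

*Proof of Theorem 4.2.1, except (ii).* Uniqueness is clear. We may assume $\xi\in\mathcal J_\lambda(V)$, and we argue by induction on $n$. Put $Y=\sum_{i<n}(t_i/t_n)^2X_i$. By (H1), (H2) and Lemma 4.1.2(iii),
$$\Phi_\xi(Z(t))=|t_n|^{2|e(\lambda)|}\,\Phi_\xi(X_n+Y)=c\,|t_n|^{2|e(\lambda)|}\,\Phi_{r_{X_n}\xi}(Y),$$
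with $c$ constant for small $Y$. A type $\lambda'$ in $r_{X_n}\xi$ contributes monomials whose first $n-1$ exponents form $e(\lambda')$ and whose last exponent is $|e(\lambda)|-|e(\lambda')|$. By Proposition 6.2.1, these together form $e(\lambda)$. ∎

## 7. Non-vanishing

Let $0<\eta<1$. Call $Z\in\mathfrak g(V)$ *$\eta$-lacunary* if its eigenvalues are $\pm x_1,\dots,\pm x_n$, together with $0$ when $N$ is odd, and $0<|x_i|\le\eta|x_{i+1}|$ for all $i<n$, with $x_n\neq 0$. The factors $x^2-x_i^2$ of its characteristic polynomial are then defined over $F$, so $Z$ comes from a frame.

There are finitely many frames up to conjugation and rescaling of the $X_i$ by squares. Theorem 4.2.1(ii) is therefore equivalent to the following statement.

**(NV)** If $\xi\ne0$, then for every $\eta$ the function $\hat\xi$ is non-zero at some $\eta$-lacunary element.

By Theorem 4.2.1(i) and Lemma 4.1.2(i), we may assume $\xi\in\mathcal J_\lambda(V)$. We argue by induction on $N$. The case $N\le1$ is trivial.

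### 7.1 Removing rows

Write $\lambda=\lambda'\cup\lambda''$, where $\lambda'$ consists of the first $k\geq1$ rows, and suppose both parts are of the same kind as $\lambda$. Take $X$ in an orbit occurring in $\xi$. Decompose it orthogonally as $X'+X''$ on $V'\oplus V''$, with types $\lambda'$ and $\lambda''$.

Complete $X'$ to an $\mathfrak{sl}_2$-triple $(X',H',Y')$ in $\mathfrak g(V')$, and let $S=X'+\mathfrak g(V)_{Y'}$ be the Slodowy slice. The next lemma is a version of the row cancellation of [KP].

**Lemma 7.1.1.** The nilpotent elements of type $\lambda$ in $S$ are the $X'+C$ with $C\in\mathfrak g(V'')$ nilpotent of type $\lambda''$.

*Proof.* Let $Z=X'+\begin{pmatrix}A&B\\-B^*&C\end{pmatrix}\in S$ have type $\lambda$. Then $A$ does not raise $H'$-weights, and $B^*Y'=0$. Let $U$ be the $Z$-stable subspace generated by the $k$-dimensional space of lowest weight vectors of $V'$. Having $k$ generators, it has dimension at most $S_k(\lambda)=\dim V'$.

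A vector of weight $w$ in $V'$ is the sum of a lowest weight vector and a vector $X'u$, where $u\in\operatorname{im}Y'$ has weight $w-2$. Since $X'u=Zu-Au$, induction on $w$ gives $V'\subset U$. So $U=V'$ and $B=0$.

The type of $X'+A$ now consists of at most $k$ rows of $\lambda$, of total length $S_k(\lambda)$. It is thus $\lambda'$. A Slodowy slice meets the geometric orbit of its base point only at that point, so $A=0$. The converse is clear. ∎

**Lemma 7.1.2.** There is a non-zero $\xi''\in\mathcal J_{\lambda''}(V'')$ with the following property. If $s\in\mathfrak g(V'')$ is regular semisimple and $\hat\xi''(s)\ne0$, then $r_s\xi\neq0$.

*Proof.* The map $G(V)\times S\to\mathfrak g(V)$ is a submersion, so $\xi$ restricts to a $G(V'')$-invariant distribution $\xi_S$ on $S$. The restriction of $\mu_{\mathcal O}$ is a positive measure carried by $\mathcal O\cap S$, and it is non-zero when this set is non-empty. By Lemma 7.1.1, $\xi_S$ is the image under $C\mapsto X'+C$ of some $\xi''\in\mathcal J_{\lambda''}(V'')$. The orbit of $X''$ occurs in $\xi''$.

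Suppose $r_s\xi=0$. Then $\hat\xi$ vanishes near $s$, hence on a neighbourhood of $s$ stable under $F^{\times2}$. So the covector $s$ at $X'$ is outside the analytic wavefront set of the distribution $\xi$, taken with respect to $F^{\times 2}$. This condition is invariant under analytic changes of coordinates [He, CHLR].

Use the coordinates $(x,Z)\mapsto\mathrm{Ad}(\exp x)Z$ near $X'$, where $Z\in S$ and $x$ lies in a complement of the centralizer of $X'$. The distribution $\xi$ becomes a multiple of $dx\otimes\xi_S$. Since $[s,X']=0$, the covector becomes $(0,s|_S)$.

It follows that, for a small lattice $L\subset\mathfrak g(V'')$, the Fourier transform of $\mathbf 1_L\xi''$ vanishes at $t^2s$ for large $|t|$. This value is the mean of $\hat\xi''$ over $t^2s+L^\perp$, which equals $\hat\xi''(t^2s)$ for large $|t|$. By homogeneity, $\hat\xi''(s)=0$. ∎

Suppose that $\dim V''\ge2$. By induction and Lemma 7.1.2, there is an $\eta$-lacunary $s\in\mathfrak g(V'')$ with $r_s\xi\ne0$. By induction again, $\widehat{r_s\xi}(Y)\neq0$ for some $\eta$-lacunary $Y\in\mathfrak g(\ker s)$.

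The function $t\mapsto\widehat{r_s\xi}(t^2Y)$ is a non-zero Laurent polynomial in $|t|$. For small $t$, the element $s+t^2Y$ is therefore $\eta$-lacunary and $\hat\xi(s+t^2Y)\neq0$. This proves (NV) whenever such a splitting of $\lambda$ exists.

### 7.2 The remaining types

The types that admit no such splitting are
$$(2a),\ (2a+1,2a+1)\quad\text{for }\epsilon=-1;$$
$$(2a+1),\ (2a,2a),\ (2a,2a,1),\ (2a+1,1)\quad\text{for }\epsilon=1 .$$
The zero orbit is trivial, so we take $a\geq1$.

**Types with one rational orbit.** The types $(2a+1,2a+1)$, $(2a+1)$ and $(2a,2a)$ each contain a single $G(V)$-orbit. They are induced from the zero orbits of the split Levi subgroups $\mathrm{GL}_2^a\times\mathrm{Sp}_2$, $\mathrm{GL}_1^a$ and $\mathrm{GL}_2^a$, respectively. By (H3), $\hat\mu_{\mathcal O}$ is positive on the regular elements of a split Cartan subalgebra. These include lacunary elements.

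The type $(2a,2a,1)$ is also a single orbit. It is induced from $\mathrm{GL}_2^{a-1}\times\mathrm{SO}_5$, with the minimal orbit of $\mathfrak{so}_5\simeq\mathfrak{sp}_4$ on the last factor. That orbital integral is a positive combination of the measures $f\mapsto\int_{F^4}f(c\,v\otimes v)\,dv$. At a split regular element, their Fourier transforms are Gaussian integrals of hyperbolic forms, hence positive. Again (H3) applies.

**The regular types $(2a)$ and $(2a+1,1)$.** A rational orbit is determined by the square class of $(X^{\lambda_1-1}v|v)$ for a general vector $v$. Induction from a factor $\mathrm{GL}_1$ multiplies this class by $-1$. So $\xi$ is induced from $\mathrm{GL}_1^{a-1}\times G(V_0)$, from a non-zero distribution $\xi_0$ of regular type on $\mathfrak g(V_0)$. Here $\dim V_0=2$ in the symplectic case and $\dim V_0=4$ in the orthogonal case.

We have $\mathfrak g(V_0)\simeq\mathfrak{sl}_2(E)$, where $E=F$ in the first case and $E$ is the discriminant algebra of $V_0$ in the second. For $\delta\in E^\times/E^{\times2}$ put
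$$\mu^\delta(f)=\sum_{c\in E^\times/E^{\times2}}(c,\delta)_E\,|c|_E\int_{E^2}f(c\,v\otimes v)\,dv ,$$
where $(\cdot,\cdot)_E$ is the Hilbert symbol. Then $\xi_0$ is a linear combination of the $\mu^\delta$.

The Weil index of a binary form $q$ satisfies $\gamma(cq)=(c,-\det q)_E\,\gamma(q)$. Hence, for regular $Z_0$,
$$\hat\mu^\delta(Z_0)\ne0\iff-\det Z_0\in\delta E^{\times2}.$$
In the orthogonal case, $\mathrm{SO}(V_0)$ multiplies regular nilpotent elements by arbitrary scalars of $F^\times$. So only classes with $N_{E/F}\delta\in F^{\times2}$ occur, and by Hilbert's Theorem 90 they are represented in $F^\times$.

If only $\delta=1$ occurs, then $\xi$ is induced from a Borel subgroup. By (H3), $\hat\xi$ does not vanish on the regular elements of its Cartan subalgebra, which include lacunary elements.

Otherwise, choose a class $\delta\neq1$ that occurs, represented in $F^\times$, and take $Z_0$ with $-\det Z_0=\zeta^2\delta$ for some $\zeta\in E^\times$. In the orthogonal case the eigenvalues of $Z_0$ on $V_0$ are $\pm(\zeta\pm\bar\zeta)\sqrt\delta$. Taking $\zeta\notin F$ close to $1$ makes $Z_0$ lacunary. In both cases $Z_0$ has no eigenvalue in $F$, and $\hat\xi_0(Z_0)\ne0$.

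Complete $Z_0$ to an $\eta$-lacunary element $Z$ by adding eigenvalues in $F$. Every term of the sum in (H3) equals $\Phi_{\xi_0}(Z_0)$, so $\hat\xi(Z)\ne0$. This proves (NV) and completes the proof of Theorem 4.2.1. ∎
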